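\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainLemma}[theorem]{Main Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\kl}{\mathrm{KL}}
\newcommand{\err}{\mathrm{Err}}
\newcommand{\pb}{\textsc{PB}}
\newcommand{\pin}{\textsc{Pin}}
\newcommand{\pbText}{\textsc{Pandora's Box}}

\title{Approximating Pandora's Box with Arbitrary Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

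\begin{document}
\maketitle

We study the Pandora's Box (\pb) problem when the values follow an arbitrary
joint distribution, accessible only through its conditional marginals, and the
benchmark is the optimal fully adaptive policy. Earlier guarantees against this
benchmark need a special representation of the distribution, such as a list of
scenarios or a separated mixture of product distributions~\cite{CGMT21}.

Our main result is a polynomial-time $O(1+D_*^2)$-approximation for every
distribution and all opening costs. Here $D_*$ is the dual total correlation of
the values, a classical measure of dependence, maximized over conditionings on
opened boxes. It is at most $\ln m$ for any mixture of $m$ product distributions,
even one whose components are unknown, and it can be constant when exponentially
many components are needed. Polynomial dependence on $D_*$ is unavoidable: if
low-weight syndrome decoding is hard, no efficient algorithm has ratio
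$O((1+D_*)^{1-\e})$.

The result follows from an adaptive form of correlation rounding. After greedily
opening boxes of expected cost $O(B(1+D_*^2))$, the remaining boxes look nearly
independent to \emph{every} adaptive policy with budget $B$. The greedy rule does
not depend on the objective, so it gives a general reduction from correlated to
independent stochastic probing.

\newpage
\section{Introduction}

A company drilling for water, or a laboratory screening compounds, has to pay to
inspect each option before it chooses one. Weitzman~\cite{Wei79} captured this
situation in the \pbText{} problem. There are $n$ boxes with random values, each
box can be opened at a known cost, and we want to minimize the opening costs plus
the smallest value seen. When the values are independent, Weitzman's index rule
is optimal.

In the examples above the values are far from independent. A dry well says
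something about the sites around it, and a box with no chance of being selected
may be worth opening for what it reveals. Chawla, Gergatsouli, McMahan and
Tzamos~\cite{CGMT21} began the study of approximating the optimal adaptive policy
in this setting. For a distribution given as a list of $m$ scenarios they obtain
ratio $O(\log m)$. For a mixture of $m$ product distributions, whose marginals
are pairwise equal or $\e$-separated, they obtain a constant ratio in time
$n^{\tilde O(m^2/\e^2)}$. Both algorithms make progress by eliminating scenarios,
so both need a short list of scenarios to begin with. A general distribution has
no such list. \textbf{We give an approximation guarantee for every joint
distribution, with a ratio that depends only on the amount of dependence among
the boxes.}

\subsubsection*{Contribution 1: An approximation for every distribution.}

We measure dependence by Han's \emph{dual total correlation}~\cite{Han75},
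\[
 D=H(X_1,\dots,X_n)-\sum_{i=1}^n H(X_i\mid X_{-i}),
\]
where $X_{-i}$ denotes all values except $X_i$. This is the part of the entropy
that is not private to any one box. Let $D_*$ be its largest value over all
conditionings on the contents of some boxes. We give an efficient
$O(1+D_*^2)$-approximation for \pbText{} (Corollary~\ref{cor:pb}). The ratio has
no further dependence on the number of boxes, the costs, the values or the size
of the support. The algorithm only asks for conditional marginals, and it need
not know $D_*$.

Both models of~\cite{CGMT21} have $D_*\le\ln m$, with no separation assumption.
There are also distributions with constant $D_*$ that are not mixtures of
$2^{o(n)}$ product distributions (Claim~\ref{cl:examples}). In the other
direction, we show under a decoding assumption that the exponent of $D_*$ cannot
be smaller than $1$ (Theorem~\ref{thm:lower}). We do not determine the best
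exponent between $1$ and $2$.

\subsubsection*{Contribution 2: A reduction from correlated to independent boxes.}

The algorithm rests on a statement that does not involve \pbText{} at all.
Consider the rule that repeatedly opens the box maximizing
\[
 \frac{I(X_i;X_{-i})}{c_i},
\]
the information it shares with all other boxes per unit of cost, computed under
the current posterior. We show that once this rule has spent $O(B(1+D^2))$ in
expectation, no adaptive policy with budget $B$ can distinguish the posterior
from the product of its marginals, except with small constant advantage
(Theorem~\ref{thm:round}). At that point we can run an algorithm designed for
independent boxes, and we can also analyze the optimal policy as if the boxes
were independent. This lifts algorithms from independent to correlated boxes for
a general class of probing problems (Theorem~\ref{thm:reduction}), including the
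selection of $k$ boxes, matroid bases and submodular cover.

It is easy to see that the greedy rule reaches a state in which each single box
is only weakly dependent on the rest. The main difficulty is to conclude anything
about adaptive policies, which choose each box in light of earlier values and can
steer towards whatever dependence remains. We prove an inequality that controls
this effect (Main Lemma~\ref{lem:main}). Its proof first conditions on an
auxiliary resampled copy of the values. It then applies the Fourier argument of
Schramm and Steif~\cite{SS10}, from the theory of noise sensitivity, to the
square root of the conditional density.

\subsection{Related work}

Correlated \pbText{} was introduced in~\cite{CGTTZ20}, where the benchmark is the
best policy that opens boxes in a fixed order. The constant against that
benchmark was improved in~\cite{GT23,BHZ25}. Against fully adaptive policies, the
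closest work is~\cite{CGMT21}, which builds on algorithms for decision trees over
explicit scenarios such as~\cite{GNR17}. Noisy versions of the decision tree
problem~\cite{CHKK15,JNNR23} assume that tests are independent given a hypothesis
from an explicit list. With oracle access to a general distribution, Jiang,
Garnett and Moseley~\cite{JGM19} prove a polynomial lower bound for a related
search problem. Ghuge, Moondra and Singh~\cite{GMS26} ask which assumptions
overcome this barrier, and give adaptive algorithms for correlations generated
by a graph or hypergraph.

Conditioning on a few coordinates in order to reduce correlation is known as
pinning, or correlation rounding~\cite{Mon08,BRS11,RT12}. Its usual conclusion
concerns a typical small set of coordinates, whereas we need one for coordinates
chosen adaptively. Presampling lemmas in cryptography~\cite{Unr07,CDGS18} do
handle adaptive queries, but they apply to sources whose entropy is close to
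maximal. Austin~\cite{Aus18,Aus20} used dual total correlation as a potential
function, and showed that when it is small the distribution is a mixture of
measures close to products in transportation distance. Chen, Cong and
Li~\cite{CCL25} use the same quantity and the same oracle for parallel sampling.

Our greedy rule is an information-theoretic analogue of the rule of Blanc, Lange
and Tan~\cite{BLT21}. They evaluate a Boolean function of independent bits by
querying the largest influence per unit of cost, and their analysis uses the
inequality of~\cite{OSSS05}. Main Lemma~\ref{lem:main} plays the corresponding
role here.

\section{Preliminaries}\label{sec:prelims}

\subsubsection*{Pandora's Box}

There are $n$ boxes. Box $i$ has an opening cost $c_i>0$ and contains a value
$X_i$ from a known set $\Omega_i\subseteq[0,\infty]$ of size at most $q$, where
$q\ge2$. The vector $X=(X_1,\dots,X_n)$ has an arbitrary joint distribution $P$.
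We rescale so that $\min_i c_i=1$.

\paragraph{Output.} The output is a policy, possibly randomized. Given the values
seen so far, it either opens another box or stops and selects an open box.

\paragraph{Objective.} We minimize the expectation of the opening costs plus the
selected value. The optimum over all adaptive policies is denoted $\opt$ and is
assumed finite.

\subsubsection*{General Probing Problems}

In a \emph{probing problem} the boxes may contain arbitrary symbols. Every partial
assignment of contents to boxes, whether or not it can occur under $P$, has a
finite set of feasible solutions with nonnegative prices. No solution is feasible
for the empty assignment. A feasible solution stays feasible, at the same price,
when more boxes are opened. A policy must stop with a feasible solution, and it
pays its opening costs plus the price of that solution. We again assume
$\opt<\infty$, and we note that $\opt\ge1$. In \pb{} the solutions are the open
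boxes and the prices are their values.

\subsubsection*{Notation}

A \emph{state} $\sigma$ is a partial assignment of positive probability. We write
$P_\sigma$ for the distribution of $X$ given $\sigma$, and $Q_\sigma$ for the
product of the marginals of $P_\sigma$. If a policy has reached state $\sigma$,
then $X$ has distribution $P_\sigma$ given its entire history, including its
coins.

A \emph{tree} $T$ is a deterministic rule for opening boxes, defined on all of
$\prod_i\Omega_i$, that opens no box twice. For a distribution $\mu$, let $\mu(v)$
be the probability of reaching node $v$, and let $\mu^T$ be the distribution of
the leaf reached. A randomized policy is a mixture of trees.

Entropies use natural logarithms. For distributions $\mu,\nu$ let
$h(\mu,\nu)^2=\sum_x(\sqrt{\mu(x)}-\sqrt{\nu(x)})^2$. We use the standard
inequalities
\begin{equation}\label{eq:dist}
 \tv(\mu,\nu)\le h(\mu,\nu),\qquad h(\mu,\nu)^2\le\kl(\mu\|\nu).
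\end{equation}

\subsection{Modeling Correlation}

\paragraph{The oracle.} Given a partial assignment of positive probability, the
oracle returns the conditional marginal of each remaining coordinate. In
particular it lets us sample from any $P_\sigma$, one coordinate at a time.
Oracle calls concern the distribution only, and they open no boxes.

\paragraph{An optional label.} Some models come with a latent variable, such as
the index of a mixture component. To take advantage of it, we let the oracle
include one more coordinate $Y$, which takes $m$ values and can never be opened.
The main case is $m=1$, where there is no label.

An algorithm is \emph{efficient} if its expected running time is polynomial in
$n$, $q$, $m$, $\log\opt$ and the inverse of any accuracy parameter. Oracle calls,
real arithmetic and biased coin flips count as single steps.

\begin{definition}[Measures of dependence]
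For a joint distribution of $(X,Y)$ define
\[
 a_i=I(X_i;X_{-i},Y),\qquad
 D=H(X\mid Y)-\sum_i H(X_i\mid X_{-i},Y),\qquad
 \Phi=D+I(X;Y).
\]
We write $a_i(\sigma)$, $D(\sigma)$ and $\Phi(\sigma)$ for these quantities
conditioned on a state $\sigma$. Finally, $D_*=\max_\sigma D(\sigma)$ and
$\Phi_*=\max_\sigma\Phi(\sigma)$.
\end{definition}

The chain rule gives $0\le D\le n\ln q$, and clearly $D\le\Phi\le D+\ln m$.
Without a label, $\Phi=D$ is the dual total correlation. The next identity
explains the greedy rule.

\begin{lemma}\label{lem:drop}
Let $\tau$ be the random state obtained from $\sigma$ by opening box $i$. Then
$\E\,\Phi(\tau)=\Phi(\sigma)-a_i(\sigma)$ and $\E\,D(\tau)\le D(\sigma)$.
\end{lemma}
\begin{proof}
Condition on $\sigma$. We have $\Phi=H(X)-\sum_jH(X_j\mid X_{-j},Y)$ and
\[
 \E\,\Phi(\tau)=H(X\mid X_i)-\sum_{j\ne i}H(X_j\mid X_{-j},Y).
\]
The difference is $H(X_i)-H(X_i\mid X_{-i},Y)=a_i$. The same calculation for $D$
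gives the difference $I(X_i;X_{-i}\mid Y)\ge0$.
\end{proof}

The following examples are verified in Appendix~\ref{apn:prelims}. The first
bound is known~\cite{Aus20}.

\begin{claim}\label{cl:examples}
\leavevmode
\begin{enumerate}
\item Let $P$ be a mixture of $m$ product distributions. Without a label,
$D_*\le\ln m$. With the component as the label, $D_*=0$ and $\Phi_*\le\ln m$.
\item Let $\mathcal E$ be a union of any number of events, each depending on at
most $w$ boxes. Obtain $P$ from a product distribution by multiplying the
probabilities in $\mathcal E$ by $\kappa>1$ and normalizing. Then, without a
label, $D_*\le w\ln\kappa$. Already for $w=\kappa=2$, writing $P$ as a mixture of
products can require $2^{n/2}-1$ components.
\end{enumerate}
\end{claim}

\section{Roadmap of the Reduction and Implications}\label{sec:roadmap}

The reduction has two parts. The first makes the boxes look independent to
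policies with a limited budget.

\begin{definition}[Visible correlation]
For a state $\sigma$ and a budget $B>0$, let
$\Delta_B(\sigma)=\max_T\tv(P_\sigma^T,Q_\sigma^T)$. The maximum is over trees
that open only boxes outside $\sigma$ and spend at most $B$ on every path.
\end{definition}

\begin{theorem}[Adaptive correlation rounding]\label{thm:round}
For $M>0$ and $\e\in(0,1)$ there is an efficient procedure $\pin(M,\e)$ with the
following properties. Started in any state $\sigma$, it has expected opening cost
at most $M$. Its final state $\tau$ satisfies $\E\,\Delta_B(\tau)\le\e$ for every
$B$ such that
\[
 M\ \ge\ B\Bigl(1+2(11/\e)^4\,\Phi(\sigma)\bigl(1+D(\sigma)\bigr)\Bigr).
\]
\end{theorem}

This theorem involves only the starting state. The maxima $D_*$ and $\Phi_*$
enter in the second part, which applies it repeatedly and calls an algorithm for
independent boxes after each application.

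\begin{definition}[Solver]
Let $\alpha\ge1$ and $\gamma\in(0,1)$. An \emph{$(\alpha,\gamma)$-solver} for a
probing problem is a polynomial-time policy that is given a partial assignment
$\sigma$, a product distribution $Q$ on the other boxes, and a budget $B$. It
always spends at most $\alpha B$ on opening boxes, and it either gives up or
returns a solution of price at most $\alpha B$. It must return a solution with
probability at least $0.9$ under $Q$ whenever the following holds: some policy
started at $\sigma$ always spends at most $B$, and finds a solution of price at
most $B$ with probability at least $1-\gamma$ under $Q$.
\end{definition}

\begin{theorem}[Correlated to independent]\label{thm:reduction}
If a probing problem has an $(\alpha,\gamma)$-solver, then it has an efficient
algorithm whose expected cost, for every joint distribution, is
\[
 O\bigl(\alpha\gamma^{-5}\,(1+\Phi_*(1+D_*))\bigr)\cdot\opt .
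\]
The algorithm does not need to know $D_*$ or $\Phi_*$.
\end{theorem}

Section~\ref{sec:ineq} proves the inequality behind Theorem~\ref{thm:round}, and
Section~\ref{sec:reduction} proves both theorems. The solvers used below follow
from standard arguments, which we give in Appendix~\ref{apn:solvers}.

\subsection{Approximating \pbText{}}

\begin{claim}\label{cl:pb}
\pb{} has a $(2,0.1)$-solver.
\end{claim}

Combining this with Theorem~\ref{thm:reduction} gives the main result.

\begin{corollary}\label{cor:pb}
For every joint distribution and all opening costs, \pb{} has an efficient
$O(1+D_*^2)$-approximation against the optimal adaptive policy. With a label that
takes $m$ values, the ratio is $O(1+(D_*+\ln m)(1+D_*))$, where $D_*$ is now
measured given the label.
\end{corollary}

For example, on a mixture of $m\ge2$ product distributions the ratio is
$O(\log^2m)$ when the algorithm sees only conditional marginals of the boxes. If
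the components are given, they serve as a label and the ratio is $O(\log m)$.
Neither statement needs separation, and the running time is polynomial.

\subsection{Other probing problems}

In \pbText{} with a \emph{submodular constraint}, every pair $(i,x)$ with
$x\in\Omega_i$ has a price. We have value-oracle access to a monotone submodular
function $f$ on sets of pairs, with integer values, $f(\emptyset)=0$ and maximum
$F\ge1$. A solution is a set of observed pairs with $f$-value $F$, and its price
is the sum of their prices. Special cases are the selection of $k$ boxes, the
selection of a matroid basis such as a spanning tree, and stochastic submodular
cover.

\begin{claim}\label{cl:submod}
This problem has a $(50(1+\ln F),0.01)$-solver.
\end{claim}

Solvers can also be obtained as a black box. Following~\cite{CGMT21}, an
\emph{outside option} is an extra solution that is always available at a
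prescribed price.

\begin{claim}\label{cl:outside}
Suppose a probing problem has a polynomial-time $\beta$-approximation for
independent boxes, from any initial partial assignment and with any outside
option. Then it has a $(40\beta,1/(20\beta))$-solver.
\end{claim}

\begin{corollary}
Let $L_*=1+\Phi_*(1+D_*)$. Under arbitrary correlations, \pbText{} with a
submodular constraint has an efficient $O((1+\ln F)L_*)$-approximation. Every
probing problem that satisfies the hypothesis of Claim~\ref{cl:outside} with
constant $\beta$ has an efficient $O(L_*)$-approximation.
\end{corollary}

\section{Connecting Correlated and Independent Boxes}\label{sec:ineq}

In this section we show that a tree which opens only weakly dependent boxes sees
almost a product distribution. Costs play no role here.

\begin{mainLemma}\label{lem:main}
Let $(X,Y)$ have any joint distribution. Let $P$ be the distribution of $X$ and
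$Q$ the product of its marginals. For a tree $T$, let $\delta_i$ be the
probability under $Q$ that $T$ opens box $i$, and let $\eta=\sum_i\delta_ia_i$.
Then
\[
 \tv(P^T,Q^T)\le4\sqrt\eta+7(D\eta)^{1/4}.
\]
\end{mainLemma}

We first prove a bound in which $D$ is replaced by $\sum_iI(X_i;X_{-i})$. That sum
can grow linearly with $n$ even for a mixture of two products. We then construct
an auxiliary variable, used only in the analysis, conditioned on which the sum is
$O(D)$.

\subsection{A bound in terms of the total dependence}

\begin{lemma}\label{lem:fourier}
Let $X\sim\mu$, let $R$ be the product of the marginals of $\mu$, and let
$b_i=I(X_i;X_{-i})$. Let $\rho_i$ be the probability under $R$ that a tree $T$
opens box $i$. With $\Lambda=\sum_ib_i$ and $w=\sum_i\rho_ib_i$, we have
\[
 h(\mu^T,R^T)\le2(8\Lambda w)^{1/4}.
\]
\end{lemma}

\begin{proof}
Restrict each $\Omega_i$ to the support of $R_i$, and let $\psi=\sqrt{\mu/R}$.
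This is a unit vector in $L^2(R)$. Write $\psi=\sum_{S\subseteq[n]}\psi_S$ for its
orthogonal (Efron--Stein) decomposition~\cite[Section 8.3]{OD14}. Thus $\psi_S$
depends only on the coordinates in $S$, and averaging it over any one of them
gives zero.

The sum $\sum_{S\ni i}\|\psi_S\|^2$ is the squared distance from $\psi$ to the
space of functions that do not depend on $x_i$. One such function is
$\sqrt{\mu_{-i}/R_{-i}}$, where the subscript denotes the marginal on the other
boxes. By~\eqref{eq:dist},
\begin{equation}\label{eq:inf}
 \sum_{S\ni i}\|\psi_S\|^2\le h(\mu,\mu_{-i}\otimes\mu_i)^2
 \le\kl(\mu\|\mu_{-i}\otimes\mu_i)=b_i .
\end{equation}

\paragraph{Resampling the opened boxes.} Draw $x\sim R$ and let $J$ be the set of
boxes that $T$ opens on $x$. Obtain $x'$ from $x$ by redrawing each coordinate
$i\in J$ independently from $R_i$. Conditioned on the leaf $\ell$ reached by $x$,
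the coordinates outside $J$ still have their product distribution, so $x'\sim R$.
Therefore
\[
 \E[\psi(x)^2\mid\ell]=\mu(\ell)/R(\ell),\qquad\E[\psi(x')^2\mid\ell]=1.
\]
The reverse triangle inequality gives
$(\sqrt{\mu(\ell)/R(\ell)}-1)^2\le\E[(\psi(x)-\psi(x'))^2\mid\ell]$. Averaging
over $\ell$,
\begin{equation}\label{eq:resample}
 h(\mu^T,R^T)\le\|\psi(x)-\psi(x')\|,
\end{equation}
where the norm is the $L^2$ norm over the pair $(x,x')$.

\paragraph{One level at a time.} This step adapts the argument of Schramm and
Steif~\cite{SS10}. For any set $S'$ we have
\[
 \E[\psi_{S'}(x')\mid x]=\psi_{S'}(x)\,\mathbf 1\{J\cap S'=\emptyset\}.
\]
The indicator does not depend on $x_{S'}$, because the run of $T$ up to its first
box in $S'$ does not. Suppose $|S|=|S'|$ and $S\ne S'$, and pick
$j\in S'\setminus S$. Neither $\psi_S$ nor the indicator depends on $x_j$, so
averaging over $x_j$ gives $\E[\psi_S(x)\psi_{S'}(x')]=0$. For $S=S'$,
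independence gives
$\E[\psi_S(x)\psi_S(x')]=\|\psi_S\|^2\Pr[J\cap S=\emptyset]$.

Let $\psi_k=\sum_{|S|=k}\psi_S$. Since $x$ and $x'$ both have distribution $R$,
\[
 \|\psi_k(x)-\psi_k(x')\|^2
 =2\sum_{|S|=k}\|\psi_S\|^2\Pr[J\cap S\ne\emptyset]\le2w_k,
 \qquad w_k:=\sum_{|S|=k}\|\psi_S\|^2\sum_{i\in S}\rho_i .
\]

\paragraph{Adding the levels.} By~\eqref{eq:inf}, we have $\sum_kw_k\le w$ and
$\sum_S|S|\,\|\psi_S\|^2\le\Lambda$. Fix a real $d>0$. The part of $\psi$ on levels
above $d$ has squared norm at most $\Lambda/d$, and level $0$ cancels
in~\eqref{eq:resample}. The triangle and Cauchy--Schwarz inequalities give
\[
 \|\psi(x)-\psi(x')\|\le\sum_{1\le k\le d}\sqrt{2w_k}+2\sqrt{\Lambda/d}
 \le\sqrt{2dw}+2\sqrt{\Lambda/d}.
\]
If $w>0$, take $d=\sqrt{2\Lambda/w}$, which makes each term equal to
$(8\Lambda w)^{1/4}$. If $w=0$, let $d\to\infty$.
\end{proof}

\subsection{Reducing the total dependence}

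Austin~\cite{Aus20} reduces dependence by conditioning on a subset of the
coordinates. We cannot use this directly, since it reveals those coordinates
completely and the tree may open them. We condition on resampled values instead.
These carry little information about any weakly dependent box.

\begin{lemma}\label{lem:aux}
There is a finite random variable $Z$, jointly distributed with $(X,Y)$, such that
\[
 I(X_i;X_{-i},Z)\le2a_i\ \text{ for every }i,
 \qquad\text{and}\qquad
 \sum_iI(X_i;X_{-i}\mid Z)\le4D .
\]
\end{lemma}

\begin{proof}
For $W\subseteq[n]\setminus\{i\}$ let
\[
 g_i(W)=H(X_i\mid X_W,Y)-H(X_i\mid X_{-i},Y).
\]
This is nonincreasing in $W$ and lies in $[0,a_i]$. Let $\bar g_i$ be its average
over a uniformly random subset $W$.

Give the boxes independent uniform times $t_j\in[0,1]$. The chain rule in time
order gives $D=\sum_i\E\,g_i(\{j:t_j<t_i\})$. When $t_i\le1/2$, the set
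$\{j:t_j<t_i\}$ is contained in $\{j\ne i:t_j\le1/2\}$. The latter is a uniformly
random subset, independent of $t_i$. Hence
\begin{equation}\label{eq:gbar}
 \sum_i\bar g_i\le2D .
\end{equation}

\paragraph{Construction.} Choose a uniformly random $S\subseteq[n]$, independent
of $(X,Y)$. Draw $\tilde X_S$ from the conditional distribution of $X_S$ given the
realized $(X_{S^c},Y)$. With fresh randomness, draw $\tilde X_{S^c}$ from the
conditional distribution of $X_{S^c}$ given the realized $(X_S,Y)$. Let
$Z=(Y,S,\tilde X)$.

\paragraph{Two entropy bounds.} Fix $S$ and $i$. Let $A$ be the side of the
partition that contains $i$, and let $A'$ be the other side. By construction,
$(X_A,\tilde X_{A'},Y)$ has the same distribution as $(X_A,X_{A'},Y)$. So
\begin{equation}\label{eq:up}
 H(X_i\mid\tilde X,Y)\le H(X_i\mid\tilde X_{A'},Y)
 =H(X_i\mid X_{-i},Y)+g_i(A').
\end{equation}
Next, $\tilde X_A$ is generated from $(X_{A'},Y)$, so given $(X_{-i},Y)$ it is
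independent of $(X_i,\tilde X_{A'})$. Also, $\tilde X_{A'}$ is generated from
$(X_A,Y)$. Therefore
\begin{align}
 I(X_i;\tilde X\mid X_{-i},Y)
 &=H(\tilde X_{A'}\mid X_{-i},Y)-H(\tilde X_{A'}\mid X_A,Y)\notag\\
 &\le H(\tilde X_{A'}\mid X_{A\setminus\{i\}},Y)-H(\tilde X_{A'}\mid X_A,Y)\notag\\
 &=I(X_i;X_{A'}\mid X_{A\setminus\{i\}},Y)=g_i(A\setminus\{i\}).\label{eq:down}
\end{align}
Each of $A'$ and $A\setminus\{i\}$ is a uniformly random subset of
$[n]\setminus\{i\}$. Averaging~\eqref{eq:up} and~\eqref{eq:down} over $S$ gives
\[
 H(X_i\mid Z)\le H(X_i\mid X_{-i},Y)+\bar g_i,\qquad
 H(X_i\mid X_{-i},Z)\ge H(X_i\mid X_{-i},Y)-\bar g_i .
\]
The second bound yields $I(X_i;X_{-i},Z)\le a_i+\bar g_i\le2a_i$. The two together
yield $I(X_i;X_{-i}\mid Z)\le2\bar g_i$, and~\eqref{eq:gbar} finishes the proof.
\end{proof}

\subsection{Putting it all together}

Conditioning on $Z$ changes the marginals, and with them the probability that the
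tree opens each box. We control this change by pruning the tree.

\begin{proof}[Proof of Main Lemma~\ref{lem:main}]
Take $Z$ from Lemma~\ref{lem:aux} and fix a value $z$. Let $\mu$ be the
distribution of $X$ given $Z=z$. Let $R$ be the product of its marginals, and let
$b_i=I(X_i;X_{-i}\mid Z=z)$. Define
\[
 u_z=\sum_i\delta_i\,\kl(R_i\|Q_i),\qquad
 w_z=\sum_i\delta_ib_i,\qquad \Lambda_z=\sum_ib_i .
\]
The $\delta_i$ do not depend on $z$. The averages over $z$ of $\kl(R_i\|Q_i)$ and
$b_i$ are $I(X_i;Z)$ and $I(X_i;X_{-i}\mid Z)$, and these add up to
$I(X_i;X_{-i},Z)$. By Lemma~\ref{lem:aux},
\begin{equation}\label{eq:avg}
 \E\,u_Z\le2\eta,\qquad\E\,w_Z\le2\eta,\qquad\E\,\Lambda_Z\le4D .
\end{equation}

\paragraph{Pruning.} Obtain $T'$ by stopping $T$ at the first node $v$ with
$R(v)>2Q(v)$, and let $C$ be the set of these stopping nodes. Then
$Q(C)\le R(C)-Q(C)\le\tv(R^{T'},Q^{T'})$. In the sum
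$\tv(\mu^T,Q^T)=\sum_\ell(Q(\ell)-\mu(\ell))_+$, the leaves at or below $C$
contribute at most $Q(C)$. All other leaves are also leaves of $T'$. So
\begin{equation}\label{eq:prune}
 \tv(\mu^T,Q^T)\le Q(C)+\tv(\mu^{T'},Q^{T'})
 \le2\,h(R^{T'},Q^{T'})+h(\mu^{T'},R^{T'}).
\end{equation}

\paragraph{Comparing the two products.} We use a standard chain rule for
Hellinger distance (compare~\cite{Jay09}). Let $v$ be an internal node that opens
box $i(v)$. The sum of $\sqrt{R(v')Q(v')}$ over its children $v'$ equals
$\sqrt{R(v)Q(v)}\,(1-h(R_{i(v)},Q_{i(v)})^2/2)$. Telescoping from the root, and
using $R(v)\le2Q(v)$ at every internal node of $T'$, we get
\[
 h(R^{T'},Q^{T'})^2
 =\sum_{v\text{ internal in }T'}\sqrt{R(v)Q(v)}\;h(R_{i(v)},Q_{i(v)})^2
 \le\sqrt2\,u_z .
\]

\paragraph{Bounding the final distance.} For the same reason, $T'$ opens box $i$
with probability at most $2\delta_i$ under $R$. Lemma~\ref{lem:fourier} then gives
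$h(\mu^{T'},R^{T'})\le4(\Lambda_zw_z)^{1/4}$. Since $P$ is the average of $\mu$
over $z$, convexity of $\tv$ and~\eqref{eq:prune} give
\[
 \tv(P^T,Q^T)\le\E\bigl[2^{5/4}\sqrt{u_Z}+4(\Lambda_Zw_Z)^{1/4}\bigr]
 \le2^{7/4}\sqrt\eta+4(8D\eta)^{1/4}.
\]
The last step uses~\eqref{eq:avg} and the concavity of $\sqrt s$ and $(st)^{1/4}$.
Finally, $2^{7/4}<4$ and $4\cdot8^{1/4}<7$.
\end{proof}

\section{Reducing Correlated Probing to Independent Probing}\label{sec:reduction}

\subsection{Main Tool}

The procedure \pin{} opens boxes greedily and stops at a random time. The stopping
probabilities are chosen so that the information per unit of cost that remains at
the end can be charged to the decrease of $\Phi$.

\medskip
\begin{algorithm}[H]
\KwIn{A state, a budget $M$, an accuracy $\e$.}
$\theta\leftarrow(\e/11)^4$, \quad $\xi\leftarrow\theta/(4n^2(1+n\ln q))$\\
\While{some box is closed}{
 For each closed box $i$, compute a fresh estimate $\hat a_i\ge0$ of $a_i$ in the
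 current state, with $\E|\hat a_i-a_i|\le\xi$\\
 Let $i$ be a closed box that maximizes $\hat a_i/c_i$\\
 With probability $c_i/(M+c_i)$ stop; otherwise open box $i$
}
\caption{$\pin(M,\e)$.}\label{alg:pin}
\end{algorithm}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We first explain the estimates. We have $a_i=H(X_i)-H(X_i\mid X_{-i},Y)$, and the
first term takes one oracle call. The second is the mean, over a sample $(x,y)$
from the current posterior, of $H(X_i\mid X_{-i}=x_{-i},Y=y)\in[0,\ln q]$.
Averaging $\lceil(\ln q/\xi)^2\rceil$ samples gives expected error at most $\xi$,
and replacing a negative estimate by $0$ only reduces the error. So \pin{} is
efficient. Let $\err$ be the sum of $|\hat a_i-a_i|$ over all rounds and boxes.
There are at most $n$ rounds, so $\E\,\err\le n^2\xi$.

\paragraph{Accounting for the cost.} Let $i_t$ be the box chosen in round $t$, and
let $p_t=c_{i_t}/(M+c_{i_t})$. Sums over $t$ range over the rounds that take
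place, and estimates refer to their own round. The coin stops the procedure at
most once, so $\E\sum_tp_t\le1$. Since $(1-p_t)c_{i_t}=Mp_t$, the expected opening
cost is $\E\sum_t(1-p_t)c_{i_t}\le M$.

\paragraph{The remaining dependence.} Let $r$ be the ratio $\hat a_{i_t}/c_{i_t}$
in the round in which the coin stops the procedure. Set $r=0$ if all boxes get
opened. Lemma~\ref{lem:drop} gives
$\E\sum_t(1-p_t)a_{i_t}=\Phi(\sigma)-\E\,\Phi(\tau)\le\Phi(\sigma)$. Hence
\[
 \E\,r=\E\sum_tp_t\frac{\hat a_{i_t}}{c_{i_t}}
 =\frac1M\,\E\sum_t(1-p_t)\hat a_{i_t}\le\frac{\Phi(\sigma)+n^2\xi}{M}.
\]
Consider any tree with budget $B$ in the final state $\tau$. Its opening
probabilities under $Q_\tau$ satisfy $\sum_i\delta_ic_i\le B$. Every closed box
has $\hat a_i\le rc_i$, so
\[
 \sum_i\delta_ia_i(\tau)\le\bar\eta:=rB+\err .
\]
The hypothesis on $M$ implies $B\le M$. Using it again, together with
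$D(\sigma)\le n\ln q$,
\[
 \E\,\bar\eta\le\frac{B\,\Phi(\sigma)}{M}+2n^2\xi\le\frac{\theta}{1+D(\sigma)} .
\]
The quantity $\bar\eta$ does not depend on the tree. Main Lemma~\ref{lem:main},
applied in state $\tau$, therefore gives
$\Delta_B(\tau)\le4\sqrt{\bar\eta}+7(D(\tau)\bar\eta)^{1/4}$. By
Lemma~\ref{lem:drop} we have $\E\,D(\tau)\le D(\sigma)$. Jensen's inequality now
yields $\E\,\Delta_B(\tau)\le4\theta^{1/2}+7\theta^{1/4}\le\e$.
\end{proof}

\subsection{The Reduction}

As is usual for min-sum problems, we work in phases of doubling cost (see for
example~\cite{INZ16}). After \pin{} we do not know which budgets are small enough
for the boxes to look independent, so we try all of them.

\medskip
\begin{algorithm}[H]
\KwIn{An $(\alpha,\gamma)$-solver and the oracle for $P$.}
\For{$k=0,1,2,\dots$}{
 Run $\pin(\alpha2^k,\gamma/20)$ from the current state, reaching a state $\tau$\\
 \For{$j=0,\dots,k$}{
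  Run the solver with input $(\tau,Q_\tau,2^j)$ on the real boxes
 }
 If some run returned a solution, output it and stop
}
\caption{Reduction from correlated to independent boxes.}\label{alg:main}
\end{algorithm}
\medskip

Each run of the solver starts from $\tau$ and ignores the other runs of its phase.
If it asks for a box that another run has opened, it is given the content.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $L=2^\ell$ be the smallest power of two that is at least
$1+2(220/\gamma)^4\Phi_*(1+D_*)$. Fix a deterministic optimal policy and let $C^*$
be its total cost, which is a function of $X$. Let $s_k$ be the probability that
phase $k$ starts.

\paragraph{Progress in a phase.} Let $k\ge\ell$ and $B=2^{k-\ell}$. Condition on
the history up to the end of \pin{} in phase $k$. Write
\[
 \Delta=\Delta_{\alpha B}(\tau),\qquad p=\Pr[C^*>B\mid\tau].
\]
Consider the policy that simulates the optimal policy from its beginning, reading
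the boxes of $\tau$ for free. It gives up if the simulated total cost would exceed
$B$, or if it sees a history that is impossible under $P$. It always spends at
most $B$. Under $P_\tau$ it finds a solution of price at most $B$ with probability
at least $1-p$. Under $Q_\tau$ it therefore does so with probability at least
$1-p-\Delta$.

Suppose $p+\Delta\le\gamma$. Then the solver with budget $B$ succeeds with
probability at least $0.9$ under $Q_\tau$. It spends at most $\alpha B$, so on the
real boxes it succeeds with probability at least $0.9-\Delta$. If instead
$p+\Delta>\gamma$, we bound the probability of failure by $1<(p+\Delta)/\gamma$.
In both cases the phase fails with probability at most $0.1+(p+2\Delta)/\gamma$.

The budget of \pin{} is $L\cdot\alpha B$. By Theorem~\ref{thm:round},
$\E\,\Delta\le\gamma/20$ conditioned on any history that starts phase $k$. Also,
$\E[p\cdot\mathbf 1\{\text{phase $k$ starts}\}]\le\Pr[C^*>B]$. Therefore
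\begin{equation}\label{eq:rec}
 s_{k+1}\le\frac{s_k}{5}+\frac1\gamma\Pr[C^*>2^{k-\ell}]\qquad(k\ge\ell).
\end{equation}

\paragraph{Bounding the final cost.} Let $\Sigma_N=\sum_{k=0}^N2^ks_k$. We bound
$s_k\le1$ for $k\le\ell$ and use~\eqref{eq:rec} for the other terms. Since
$\sum_{j\ge0}2^j\Pr[C^*>2^j]\le2\,\opt$, this gives
\[
 \Sigma_N\le2L+\frac25\Sigma_N+\frac{4L}{\gamma}\opt .
\]
As $\opt\ge1$, we obtain $\sum_k2^ks_k\le10L\,\opt/\gamma$. In particular, the
algorithm stops with probability one.

Given that phase $k$ starts, \pin{} costs at most $\alpha2^k$ in expectation. The
solver runs cost at most $\alpha2^{k+1}$ in total, and the solution has price at
most $\alpha2^k$. The expected total cost is thus at most $40\alpha L\,\opt/\gamma$,
which is the stated bound. Finally, $s_k\le2^{-k}\cdot10L\,\opt/\gamma$ and phase
$k$ takes time polynomial in $k$ and the input, so the algorithm is efficient.
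\end{proof}

\section{A Lower Bound}\label{sec:lower}

We now show that the ratio has to grow almost linearly with $D_*$. We use the dual
form of learning parity with low noise. Alekhnovich's cryptosystem~\cite{Ale03}
rests on this problem with error weight about $\sqrt d$, and no polynomial-time
attack is known for any weight $d^{\Omega(1)}$.

\begin{assumption}[Low-weight syndrome decoding]\label{as:sd}
Fix any $\e\in(0,1/2)$. Let $A\in\F_2^{d\times2d}$ and $t\in\F_2^d$ be uniform, and
let $e\in\F_2^{2d}$ be a uniform vector of weight $\lceil d^\e\rceil$. No
randomized polynomial-time algorithm distinguishes $(A,Ae)$ from $(A,t)$ with
constant advantage.
\end{assumption}

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{as:sd}, for every fixed $\e\in(0,1/2)$, \pb{} has no
efficient $O((1+D_*)^{1-2\e})$-approximation. This holds with unit costs, no
label, and an oracle that is computable in polynomial time.
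\end{theorem}

\begin{proof}
We are given $(A,t)$, where $A$ has columns $A_1,\dots,A_{2d}$. Let
$K=\lfloor d/10\rfloor$ and $\ell=\lceil\log_2(2K)\rceil$.

\paragraph{Construction of the instance.} Let $U$ be a uniform $\ell\times d$
matrix over $\F_2$. For each $i\le2d$ there is a \emph{clue} box with value
$K+UA_i$, where the vector $UA_i$ is read as a binary integer. For each
$j\in\F_2^\ell$ there is a \emph{prize} box, with value $0$ if $Ut=j$ and value $K$
otherwise. The probability of a partial assignment is a sum of at most $2^\ell$
probabilities of affine conditions on $U$. So the oracle can be computed by
Gaussian elimination. Since $U$ determines $X$, we have
$D_*\le\ell d\ln2=O(d\log d)$.

\paragraph{The two cases.} If $t=Ae$, the clues in the support of $e$ determine
$Ut$, so $\opt\le\lceil d^\e\rceil+1$. An algorithm with the stated ratio has
expected cost $o(d)$, and so it pays less than $K$ with probability $1-o(1)$.

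Now let $t$ be uniform. At most $\sum_{j\le K}\binom{2d}{j}\le2^{0.6d}$ vectors are
sums of at most $K$ columns, so with probability $1-o(1)$ the vector $t$ is not
one of them. In that case, fix the coins of a policy and consider its first $K$
openings when every prize box is reported to contain $K$. This run agrees with the
real one until the value $0$ is found. It sees at most $K$ clues, and given their
values $Ut$ is uniform. It tries at most $K$ prize boxes, so it includes the right
one with probability at most $K/2^\ell\le1/2$. Every policy therefore pays at
least $K$ with probability at least $1/2$.

To distinguish the cases, sample $U$, run the algorithm for ten times the bound on
its expected running time, and test whether it has stopped with cost below $K$.
The advantage is at least $0.4-o(1)$.
\end{proof}

\appendix

\section{Proofs from Section~\ref{sec:prelims}}\label{apn:prelims}

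\begin{proof}[Proof of Claim~\ref{cl:examples}]
Both families are closed under conditioning on a state, so it is enough to bound
$D$ and $\Phi$.

For a mixture with component $V$, the boxes are independent given $V$. Hence
\[
 \sum_iH(X_i\mid X_{-i})\ge\sum_iH(X_i\mid X_{-i},V)=H(X\mid V).
\]
Without a label this gives $D\le I(X;V)\le\ln m$. With $Y=V$, the equality gives
$D=0$ and $\Phi=I(X;V)\le\ln m$.

For the second family, let $\nu$ be the product distribution and let
$\omega\in\{1,\kappa\}$ be the weight. The true marginal minimizes the average
divergence from the conditionals, so
\[
 D\le\sum_iI(X_i;X_{-i})\le\E\sum_i\ln\frac{P(X_i\mid X_{-i})}{\nu_i(X_i)} .
\]
At a point $x$, the $i$th ratio equals
$\omega(x)/\E_{y\sim\nu_i}\,\omega(x_{-i},y)$, which is at most $\kappa$. It
exceeds $1$ only if $x\in\mathcal E$ and changing $x_i$ can leave $\mathcal E$. If
$x\in\mathcal E$, some set of at most $w$ boxes certifies this, and only those
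boxes can have that property. So $D\le w\ln\kappa$.

Finally, let $n$ be even, let $\nu$ be uniform on $\{0,1\}^n$, and let
$\mathcal E=\bigcup_{j\le n/2}\{x_j=x_{n/2+j}=1\}$. View $P$ as a matrix indexed by
the two halves of $x$. The indicator of the complement of $\mathcal E$ is a tensor
power of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, so it has
rank $2^{n/2}$. The matrix $P$ is a nonzero multiple of it plus a matrix of rank
one. A mixture of $m$ products has rank at most $m$, so $m\ge2^{n/2}-1$.
\end{proof}

\section{Proofs from Section~\ref{sec:roadmap}}\label{apn:solvers}

Throughout this section the closed boxes are independent.

\begin{proof}[Proof of Claim~\ref{cl:pb}]
Call a value \emph{good} if it is at most $B$. If $\sigma$ contains a good value,
return it. Otherwise let $\lambda_i=-\ln\Pr[X_i>B]\in[0,\infty]$. Open the closed
boxes with $c_i\le B$ in decreasing order of $\lambda_i/c_i$. Stop when a good value
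appears, when the total cost reaches $B$, or when these boxes run out. The cost is
less than $2B$. By the greedy rule for fractional knapsack, the prefix that we
plan to open has total $\lambda$ at least that of any set of cost at most $B$.
So we fail with probability at most
\[
 \min_{S:\ \sum_{i\in S}c_i\le B}\ \prod_{i\in S}\Pr[X_i>B].
\]

No adaptive policy with budget $B$ does better. To see this, generate each $X_i$
from a coin that decides whether it is good, together with an independent draw of
the value it takes if it is not. Condition on these draws and on the coins of the
policy. Until it finds a good value, the policy now follows a fixed sequence of
boxes of cost at most $B$. Its failure probability is therefore at least the
minimum above.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:submod}]
We adapt the greedy algorithm for stochastic submodular cover (see~\cite{INZ16}).
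Let $v$ denote prices, and let $e_i=(i,X_i)$. The solver keeps a set $A$ of
observed pairs, initially empty. While $\rho=F-f(A)$ is positive, let
$\lambda=\rho/(4B)$ and $g(e)=f(A\cup\{e\})-f(A)$. Let $c_i'=0$ for open boxes and
$c_i'=c_i$ for closed ones. Define
\[
 z_i=\E\bigl[(g(e_i)-\lambda v(e_i))_+\bigr]-\lambda c_i',
\]
with the expectation conditioned on the observations so far. The solver picks a
box with $z_i>0$, opens it if necessary, and adds $e_i$ to $A$ if
$g(e_i)>\lambda v(e_i)$. It gives up if no such box exists. It also gives up if its
spending, meaning its opening costs plus the price of $A$, would exceed the cap
$50(1+\ln F)B$. Every step opens a box or enlarges $A$, so there are at most $2n$
steps. We analyze the process without the cap.

\paragraph{Spending.} Suppose a step increases $f(A)$ by the random amount $G$.
Since $z_i>0$, its expected spending is at most $\E\,G/\lambda=4B\,\E\,G/\rho$. Along
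any run, the ratios $G/\rho$ add up to at most $\sum_{j\le F}1/j\le1+\ln F$. So the
expected total spending is at most $4B(1+\ln F)$, and the cap is exceeded with
probability at most $0.08$.

\paragraph{A step is available.} Let $\pi$ be a deterministic policy as in the
definition of a solver, which fails with probability at most $0.01$. Its
conditional probability of failure, given the solver's observations, is a
nonnegative martingale. By the maximal inequality, it stays below $1/2$ throughout
except with probability $0.02$.

Consider a time at which it is below $1/2$. Let $\delta_i$ be the conditional
probability that box $i$ is open at the end of $\pi$. This event is independent of
$X_i$. When $\pi$ succeeds, its solution has price at most $B$, and by
submodularity its pairs have total $g$ at least $\rho$. Hence
\[
 \sum_i\delta_iz_i\ge\tfrac12(\rho-\lambda B)-\lambda B=\rho/8>0,
\]
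so some $z_i$ is positive. The solver therefore fails with probability at most
$0.08+0.02=0.1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:outside}]
Run the $\beta$-approximation with an outside option of price $40\beta B$. Give up
if it takes the outside option, or if its total cost is about to exceed
$40\beta B$. Suppose some policy with budget $B$ finds a solution of price at most
$B$ with probability at least $1-1/(20\beta)$. By taking the outside option when
it fails, it has expected cost at most $2B+40\beta B/(20\beta)=4B$. So the
approximation algorithm has expected cost at most $4\beta B$. We give up only when
its cost is at least $40\beta B$, and by Markov's inequality this has probability
at most $0.1$.
\end{proof}

\end{document}
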